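\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Conservation laws, diffusion and their symmetries]{On the
characterization of scalar conservation laws and nonlinear diffusion by
their symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
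We consider semigroups on functions $u\colon\R^d\to[0,1]$ which preserve
order and mass, commute with translations and with the scaling
$(t,x)\mapsto(\lambda^zt,\lambda x)$, and depend weakly on distant data.
No equation, flux or generator is assumed. For $z=1$ they are exactly the
entropy semigroups of $u_t+\Div f(u)=0$ with $f$ Lipschitz. For $z=2$ the
isotropic ones are exactly the semigroups of $u_t=\Delta\Phi(u)$ with
$\Phi$ Lipschitz and nondecreasing. No other exponent below $2$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about two basic models for the evolution of a conserved
density, the scalar conservation law
\begin{equation}\label{eq:cl}
  \partial_tu+\Div f(u)=0
\end{equation}
and the filtration equation
\begin{equation}\label{eq:fe}
  \partial_tu=\Delta\Phi(u).
\end{equation}
Here $(t,x)\in[0,\infty)\times\R^d$ and $u(t,x)\in[0,1]$, the functions
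$f$ and $\Phi$ are Lipschitz continuous, and $\Phi$ is nondecreasing.
Entropy solutions of~\eqref{eq:cl} and distributional solutions
of~\eqref{eq:fe} define semigroups, see~\cite{BC1,BrC,Kr}. These preserve
order and mass, commute with translations, and are little affected by
changes of the data far away. The first is invariant under
$(t,x)\mapsto(\lambda t,\lambda x)$. The second is invariant under
$(t,x)\mapsto(\lambda^2t,\lambda x)$ and under orthogonal maps.

\medskip

Our aim is to prove the converse: these properties force the equations.
Thus we are given only a family of nonlinear maps, and we have to show
that there is a differential equation behind it.

\medskip

The question concerns the status of the constitutive assumptions in the
two models. To derive~\eqref{eq:cl}, say for traffic or sedimentation, one
postulates that the current is a function of the density, and one then
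adds an entropy condition. To derive~\eqref{eq:fe} one postulates Fick's
law, by which the current is proportional to the gradient of the density.
One would like to know whether a different law for the current could lead
to an evolution with the same qualitative properties.

For evolutions which are contractive in the supremum norm, problems of
this type have been studied in detail. In~\cite{AGLM}, Alvarez, Guichard,
Lions and Morel show that a local, order preserving, translation invariant
evolution which commutes with the addition of constants is given by the
viscosity solutions of a degenerate parabolic equation. The theory is
extended in~\cite{Biton}. Both papers include a regularity axiom, which
controls the action of the evolution on smooth functions for short times
and leads to the existence of a generator.

For conservative evolutions, the characterizations we know of start from
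a given flux. In~\cite{Bressan}, a Lipschitz semigroup for a
one-dimensional system of conservation laws is shown to be determined by
the solutions it assigns to Riemann problems. In~\cite{Card}, Cardaliaguet
considers $L^1$ contractive, scale invariant semigroups on the line which
solve a given conservation law on each side of the origin, and identifies
the coupling condition at the origin.

There are also results on scaling limits. In~\cite{CM}, monotone
difference schemes in conservation form are shown to converge to the
entropy solution, and in~\cite{BGRS} the same limit is obtained for
attractive particle systems on $\Z$ whose flux is not known explicitly.

We assume neither a flux nor a generator. Our only quantitative hypothesis
is a weighted $L^1$ estimate for the map at time one, which expresses the
decay of influence with distance. In Theorem~\ref{thm:limit} we show that
the iterates of any map with the properties listed above converge, under
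hyperbolic scaling, to the entropy semigroup of some
equation~\eqref{eq:cl}. The characterization of~\eqref{eq:cl} in
Theorem~\ref{thm:hyp} follows. This part combines the argument
of~\cite{CM} with a telescoping identity of the kind used for cellular
automata in~\cite{HT}.

The main result is the characterization of~\eqref{eq:fe} in
Theorem~\ref{thm:par}. Its core is a conservation law which is not among
the hypotheses: \emph{the center of mass does not move}. This is false for
a single isotropic map, and we have to use the semigroup property at every
scale. On the line, scale invariance makes the mass which has crossed a
point Lipschitz continuous in time, much as homogeneity gives time
regularity in~\cite{BC2}. Its almost everywhere derivative takes the place
of the generator. In higher dimensions we use reflections to write the
displacement of the center of mass as the integral of an almost local
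quantity. We then identify its limit by differentiation with respect to
the variation measure, in the spirit of~\cite{FM}.

Finally, Theorem~\ref{thm:gap} excludes all other scaling exponents below
$2$. We do not classify anisotropic semigroups with exponent $2$, or
semigroups with larger exponents.

\section{Main results}\label{sec:main}

Let $d\ge1$, and let $\U$ be the set of measurable functions
$u\colon\R^d\to[0,1]$, modulo null sets, with the topology of
$L^1_\loc$. We write $\jp{x}=1+|x|$, $B_R(x)$ for the ball of radius $R$
about $x$, $B_R=B_R(0)$, and $\TV(u)=|Du|(\R^d)$.

\begin{definition}\label{def:adm}
A map $T\colon\U\to\U$ is \emph{admissible of order} $m>0$ if
\begin{itemize}
\item[\bf(H1)] $u\le v$ implies $Tu\le Tv$;
\item[\bf(H2)] $\int Tu\,dx=\int u\,dx$ for all $u\in\U\cap L^1$;
\item[\bf(H3)] $T$ commutes with translations;
\item[\bf(H4)] there is a constant $C$ such that, for all $u,v\in\U$,
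\[
  \int_{B_1}|Tu-Tv|\,dx\le C\int_{\R^d}\omega\,|u-v|\,dx,
  \qquad \omega(x):=\jp{x}^{-d-m}.
\]
\end{itemize}
It is \emph{isotropic} if $T(u\circ O)=(Tu)\circ O$ for every orthogonal
matrix $O$.
\end{definition}

The map $T$ acting at the length scale $\ve>0$ is
\[
  (T_\ve u)(x):=\big(T[u(\ve\,\cdot)]\big)(x/\ve).
\]
It is again admissible of order $m$, with a different constant.

\begin{definition}\label{def:sg}
A \emph{self-similar semigroup of exponent $z>0$ and order $m$} is a
family of maps $S_t\colon\U\to\U$, $t\ge0$, such that $S_0$ is the
identity, $S_{t+\tau}=S_tS_\tau$, the map $T=S_1$ is admissible of order
$m$, and $S_t=T_{t^{1/z}}$ for all $t>0$. It is isotropic if $S_1$ is.
\end{definition}

The condition $S_t=T_{t^{1/z}}$ says that $u(\lambda^zt,\lambda x)$ is a
trajectory whenever $u(t,x)$ is one. Continuity in time is not assumed.

The coefficients of the equations will be expressed through planar Riemann
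data. Given a unit vector $\nu$ and $p\colon\R\to[0,1]$, set
$p^\nu(x)=p(x\cdot\nu)$. By {\bf(H3)} there is a map $T^\nu$ on functions
of one variable such that $T(p^\nu)=(T^\nu p)^\nu$. For $a,b\in[0,1]$ let
\[
  r_{a,b}(s)=\begin{cases}a,&s<0,\\ b,&s>0.\end{cases}
\]
Our first result needs neither a semigroup nor scale invariance.

\begin{theorem}\label{thm:limit}
Let $T$ be admissible of order $m>1$. There is a unique Lipschitz function
$f\colon[0,1]\to\R^d$ such that $f(0)=0$ and
\begin{equation}\label{eq:flux}
  \nu\cdot\big(f(a)-f(b)\big)=\int_\R\big(T^\nu r_{a,b}-r_{a,b}\big)\,ds
\end{equation}
for all $a,b,\nu$. For every $u_o\in\U\cap L^1$ and $t\ge0$, the functions
$(T_\ve)^{\lfloor t/\ve\rfloor}u_o$ converge in $L^1_\loc$, as $\ve\to0$,
to the value at time $t$ of the entropy solution of~\eqref{eq:cl} with
initial datum $u_o$.
\end{theorem}

\begin{theorem}\label{thm:hyp}
Let $m>1$. A family $(S_t)$ is a self-similar semigroup of exponent $1$
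and order $m$ if and only if it is the entropy semigroup of~\eqref{eq:cl}
for a Lipschitz flux $f$. The flux is given by~\eqref{eq:flux} with
$T=S_1$.
\end{theorem}

In particular, the algebraic decay in {\bf(H4)} improves by itself to
finite speed of propagation. The bound $m>1$ is optimal, see
Example~\ref{ex:stable}. Next we turn to the diffusive scaling. The
semigroup of~\eqref{eq:fe} on $\U$ is defined in the Appendix.

\begin{theorem}\label{thm:par}
Let $m>2$. A family $(S_t)$ is an isotropic self-similar semigroup of
exponent $2$ and order $m$ if and only if it is the semigroup
of~\eqref{eq:fe} for a nondecreasing Lipschitz function $\Phi$. In this
case, for all $a,b,\nu$,
\begin{equation}\label{eq:Phi}
  \Phi(b)-\Phi(a)=\int_\R s\,\big(r_{a,b}-S_1^\nu r_{a,b}\big)(s)\,ds.
\end{equation}
\end{theorem}

No nondegeneracy is required. The function $\Phi$ may be constant on
intervals, as in the Stefan problem, so trajectories need not be
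continuous in $x$.

\begin{theorem}\label{thm:gap}
Let $0<z<2$, $z\ne1$, and $m\ge(d+4)/(2-z)$. If $(S_t)$ is a self-similar
semigroup of exponent $z$ and order $m$, then every $S_t$ is the identity.
\end{theorem}

\begin{remark}
When the equation is known to hold, its coefficient can be read off from
Riemann data by existing methods. For~\eqref{eq:cl} on the line this is
done in~\cite{HPR}, and~\eqref{eq:Phi} is an integrated form of the
Boltzmann--Matano formula~\cite{Matano}. By Theorems~\ref{thm:hyp}
and~\ref{thm:par}, the same observations determine the evolution of all
data even when no equation is known in advance.
\end{remark}

\section{Other evolutions when a hypothesis is dropped}\label{sec:ex}

The following examples indicate the role of the decay rate, of the
conservation of mass, of isotropy and of the semigroup property.

\begin{example}\label{ex:stable}
For $0<z<2$ the kernel of $\exp(-(-\Delta)^{z/2})$ is a probability
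density bounded by $C\jp{x}^{-d-z}$. Hence $\exp(-t(-\Delta)^{z/2})$ is an
isotropic self-similar semigroup of exponent $z$ and order $m=z$. For
$z=1$ this shows that Theorem~\ref{thm:hyp} fails when $m=1$. For $z\ne1$
it shows that Theorem~\ref{thm:gap} needs a lower bound on $m$.
\end{example}

\begin{example}
Let $g(u)=(u+u^2)/2$ and $S_tu=g^{-1}(e^{t\Delta}g(u))$. All hypotheses of
Theorem~\ref{thm:par} hold except {\bf(H2)}, and the trajectories solve
$\partial_tu=\Delta u+2|\nabla u|^2/(1+2u)$. For $d\ge2$, the semigroup
$\exp(t\,\partial_{x_1}^2)$ satisfies all hypotheses except isotropy.
\end{example}

\begin{example}\label{ex:com}
Let $d=1$ and
\[
  Tu(x)=u(x)+\tfrac16\big(u(x+1)-u(x)\big)^3
            +\tfrac16\big(u(x-1)-u(x)\big)^3.
\]
This map is isotropic and admissible of every order. Thus the family
$T_{\sqrt t}$ has all the properties in Theorem~\ref{thm:par}, apart from
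the semigroup law. For $u=\one_{(0,1)}+\frac12\one_{(1,2)}$ we find
\[
  \int x\,(Tu-u)\,dx=-\frac16\int\big(u(x+1)-u(x)\big)^3dx=-\frac18 .
\]
So $T$ moves the center of mass, which no equation~\eqref{eq:fe} does.
\end{example}

\section{Technical proofs}\label{sec:proofs}

We use freely the elementary properties of admissible maps which are
proved in Lemma~\ref{lem:basic} of the Appendix. The letter $C$ denotes
constants which may change from line to line, and we write
\[
  u_{y,\ve}(x):=u(y+\ve x).
\]

\subsection*{Proof of Theorems~\ref{thm:limit} and~\ref{thm:hyp}}
Both follow from an expansion of $T_\ve$ in the sense of distributions.
Let $K=[0,1)^d$, and let $\Lambda$ be the union of the cubes $k+K$ over
all $k\in\Z^d$ which precede $0$ in the lexicographic order. For $v\in\U$
set
\[
  w[v]:=T(v\one_{\Lambda\cup K})-T(v\one_\Lambda)-v\one_K ,
\]
\[
  M_1[v]:=\int x\,w[v]\,dx,\qquad
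  M_2[v]:=\frac12\int x\otimes x\,w[v]\,dx .
\]

\begin{lemma}\label{lem:exp}
Let $T$ be admissible of order $m>n$, where $n=1$ or $n=2$. Then
$M_1,\dots,M_n$ are bounded and continuous on $\U$. For every
$\phi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:exp}
  \int\phi\,(T_\ve u-u)\,dx
  =\sum_{i=1}^n\ve^i\int M_i[u_{y,\ve}]\cdot D^i\phi(y)\,dy+o(\ve^n),
\end{equation}
uniformly in $u\in\U$. Moreover, uniformly for $u$ in compact subsets of
$\U$,
\begin{equation}\label{eq:leb}
  \int M_i[u_{y,\ve}]\cdot D^i\phi(y)\,dy\longrightarrow
  \int M_i[u(y)]\cdot D^i\phi(y)\,dy
\end{equation}
as $\ve\to0$, where the number $u(y)$ is regarded as a constant function.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Define $f(c)=M_1[c]$, so that $f(0)=0$. Apply Lemma~\ref{lem:exp} to
$u=r_{a,b}^\nu$. Since
$(T_\ve u-u)(x)=(T^\nu r_{a,b}-r_{a,b})(x\cdot\nu/\ve)$, dividing by $\ve$
and passing to the limit gives
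\[
  \int_\R(T^\nu r_{a,b}-r_{a,b})\,ds\int_{\nu^\perp}\phi
  =\int f(u)\cdot\nabla\phi\,dx
  =\nu\cdot\big(f(a)-f(b)\big)\int_{\nu^\perp}\phi .
\]
This is~\eqref{eq:flux}, which determines $f$. By~\eqref{eq:tail}, $f$ is
Lipschitz.

Let $u^\ve(t)=(T_\ve)^{\lfloor t/\ve\rfloor}u_o$. Contraction and
{\bf(H3)} give
\[
  \|u^\ve(t,\cdot+h)-u^\ve(t)\|_{L^1}\le\|u_o(\cdot+h)-u_o\|_{L^1},
\]
so all the functions $u^\ve(t)$ lie in a compact subset of $\U$.
By~\eqref{eq:exp},
$|\int\phi\,(u^\ve(t)-u^\ve(t'))|\le C_\phi(|t-t'|+\ve)$. Hence every
sequence $\ve\to0$ has a subsequence along which $u^\ve(t)\to u(t)$ in
$\U$, locally uniformly in $t$, where $u\in C([0,\infty);\U)$ and
$u(0)=u_o$.

Let $c\in[0,1]$ and $\phi\ge0$. As in~\cite{CM}, {\bf(H1)} and $T_\ve c=c$
imply
\[
  |T_\ve v-c|\le T_\ve(v\vee c)-T_\ve(v\wedge c).
\]
With $q(v,c)=f(v\vee c)-f(v\wedge c)$, Lemma~\ref{lem:exp} therefore gives
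\[
  \int\phi\,\big(|T_\ve v-c|-|v-c|\big)\,dx
  \le\ve\int q(v,c)\cdot\nabla\phi\,dx+o(\ve),
\]
uniformly for $v$ in our compact set. We sum over the time steps and pass
to the limit. For $t'<t$ this yields
\[
  \int\phi\,|u(t)-c|\,dx-\int\phi\,|u(t')-c|\,dx
  \le\int_{t'}^t\!\!\int q(u,c)\cdot\nabla\phi\,dx\,d\tau .
\]
Thus $u$ is the entropy solution. It is unique by Theorem~\ref{thm:Kr},
and so the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
If the exponent is $1$, then $S_t=(T_{t/n})^n$ for every $n$. By
Theorem~\ref{thm:limit}, $S_t$ agrees with the entropy semigroup on
$\U\cap L^1$, and by continuity on all of $\U$. The converse follows from
Theorem~\ref{thm:Kr}, where uniqueness gives the semigroup law and the
symmetries.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
By Lemma~\ref{lem:basic} and {\bf(H4)},
\begin{equation}\label{eq:w}
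  \int w[v]\,dx=0,\qquad \int_{B_1(x)}|w[v]|\le C\omega(x),
\end{equation}
and $v\mapsto w[v]$ is continuous into $L^1_\loc$. This gives the
assertions on $M_i$.

Suppose that $u$ has compact support. Adding the pieces $u\one_{k+K}$ one
at a time, in lexicographic order, we obtain the finite telescoping sum
\[
  (Tu-u)(x)=\sum_{k\in\Z^d}w[u_{k,1}](x-k).
\]
The same holds with $\Z^d$ replaced by $\theta+\Z^d$. We multiply by
$\phi$, integrate in $x$ and in $\theta\in K$, and rescale. The result is
\begin{equation}\label{eq:tele}
  \int\phi\,(T_\ve u-u)\,dx
  =\iint\phi(y+\ve x)\,w[u_{y,\ve}](x)\,dx\,dy .
\end{equation}
By~\eqref{eq:w} and dominated convergence, both sides are continuous in
$u$. So~\eqref{eq:tele} holds on $\U$.

Fix $\gamma$ with $n<\gamma<\min\{m,n+1\}$. Let $\rho(y,x)$ be the
difference between $\phi(y+\ve x)$ and its Taylor polynomial of degree $n$
at $y$. For $\ve\le1$, the function
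$y\mapsto\sup_{B_1(x)}|\rho(y,\cdot)|$ is bounded by
$C(\ve\jp{x})^\gamma$ and vanishes outside a set of measure at most $C$.
By~\eqref{eq:w}, the contribution of $\rho$ to~\eqref{eq:tele} is at most
$C\ve^\gamma\int\jp{x}^\gamma\omega\,dx=o(\ve^n)$. The term of degree zero
vanishes, and~\eqref{eq:exp} follows.

Finally, let $u^j\to u$ in $\U$ and $\ve_j\to0$. Then
$u^j(y+\ve_jx)\to u(y)$ in $L^1_\loc(dx\,dy)$. Along a subsequence,
$u^j_{y,\ve_j}\to u(y)$ in $\U$ for almost every $y$. Since $M_i$ is
bounded and continuous, this proves~\eqref{eq:leb} with the stated
uniformity.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:par}}
We begin with a remark which is valid for every exponent $z\ne1$. By
Lemma~\ref{lem:basic}, the function
$I(t)=\int(S^\nu_tr_{a,b}-r_{a,b})\,ds$ satisfies
\[
  I(2)-I(1)=\int\big(S_1^\nu S_1^\nu r_{a,b}-S_1^\nu r_{a,b}\big)\,ds=I(1).
\]
Scaling gives $I(t)=t^{1/z}I(1)$. Therefore
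\begin{equation}\label{eq:noflux}
  \int_\R\big(S^\nu_tr_{a,b}-r_{a,b}\big)\,ds=0\qquad\text{if }z\ne1 .
\end{equation}
The theorem rests on two lemmas. In both, $(S_t)$ is an isotropic
self-similar semigroup of exponent $2$ and order $m>2$. The first says
that the displacement of mass in a planar profile depends only on its end
states.

\begin{lemma}\label{lem:1d}
There is a bounded Borel function $\alpha\colon[0,1]\to[0,\infty)$ with
the following property. If $p\colon\R\to[0,1]$ has finite variation and
equals $r_{a,b}$ outside a bounded interval, then, for every $\nu$,
\[
  \int_\R s\,\big(p-S_1^\nu p\big)(s)\,ds=\int_a^b\alpha(\xi)\,d\xi .
\]
\end{lemma}

The second is the conservation of the center of mass.

\begin{lemma}\label{lem:com}
If $u\in\U$ has compact support, then
$\int x\,S_1u\,dx=\int x\,u\,dx$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Let $T=S_1$. By Lemma~\ref{lem:com}, $M_1[v]=0$ when $v$ has compact
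support, and by continuity for all $v\in\U$. We apply Lemma~\ref{lem:exp}
with $n=2$ and $\ve=\sqrt\tau$. The quotients
$\tau^{-1}\int\phi\,(S_\tau u-u)\,dx$ are bounded uniformly in $u$ for
small $\tau$, and they converge to $\int M_2[u(y)]\cdot D^2\phi\,dy$.

By isotropy, the quotients do not change if $u$ and $\phi$ are both
composed with an orthogonal matrix $O$. Hence $M_2$ may be replaced by
$OM_2O^T$ in the limit. Averaging over $O$, we get
\[
  \lim_{\tau\to0}\frac1\tau\int\phi\,(S_\tau u-u)\,dx
  =\int\Phi(u)\,\Delta\phi\,dx,\qquad
  \Phi(c):=\frac1d\operatorname{tr}M_2[c].
\]
The function $\Phi$ is continuous and $\Phi(0)=0$. By the semigroup law,
$t\mapsto\int\phi\,S_tu\,dx$ is Lipschitz, with right derivative
$\int\Phi(S_tu)\Delta\phi\,dx$. Thus, for every $u\in\U$,
\begin{equation}\label{eq:weak}
  \int\phi\,(S_tu-u)\,dx
  =\int_0^t\!\!\int\Phi(S_\tau u)\,\Delta\phi\,dx\,d\tau .
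\end{equation}

For planar data, test functions of product form turn~\eqref{eq:weak} into
the same identity on the line. We use it for $r=r_{a,b}$, with the test
function $R\psi(s/R)$, where $\psi\in C_c^\infty(\R)$ and $\psi(s)=s$ near
$0$. After a change of variables it reads
\[
  \int R\psi(s/R)\,(S_1^\nu r-r)\,ds
  =\int_0^1\!\!\int\Phi\big(S^\nu_{\tau/R^2}r\big)\,\psi''\,ds\,d\tau .
\]
Let $R\to\infty$ and use~\eqref{eq:tail}. The left side tends to
$\int s\,(S_1^\nu r-r)\,ds$, and the right side tends to
$\int\Phi(r)\psi''\,ds=\Phi(a)-\Phi(b)$. This proves~\eqref{eq:Phi}. By
Lemma~\ref{lem:1d}, $\Phi(c)=\int_0^c\alpha$, so $\Phi$ is nondecreasing
and Lipschitz.

If $u\in\U\cap L^1$, the orbit $t\mapsto S_tu$ is weakly continuous, and
it is precompact in $\U$ by contraction and {\bf(H3)}. Hence it is
continuous in $L^1_\loc$. Since it is nonnegative and has constant mass,
it is continuous in $L^1$. By~\eqref{eq:weak} and Theorem~\ref{thm:BC}, it
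is the solution of~\eqref{eq:fe}. By continuity, $S_t$ agrees with the
semigroup of~\eqref{eq:fe} on all of $\U$. The converse is verified at the
end of the Appendix.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:1d}]
By Lemma~\ref{lem:basic}, $(S_t^\nu)$ is an isotropic self-similar
semigroup on the line, of exponent $2$ and order $m$. It does not depend
on $\nu$, and we drop the superscript.

\smallskip\noindent{\bf Step 1 (The mass crossing a point).}
Let $\mathcal R$ be the set of $p\colon\R\to[0,1]$ such that
$p-r_{a,b}\in L^1$ for some $a,b$. For $p\in\mathcal R$, the function
$S_tp-p$ is integrable and has integral zero, by Lemma~\ref{lem:basic}
and~\eqref{eq:noflux}. Set
\[
  F[p]:=\int_{-\infty}^0(S_1p-p)\,ds=-\int_0^\infty(S_1p-p)\,ds .
\]
Then $F$ vanishes on constants, and $F[p(-\,\cdot)]=-F[p]$. To compare
$F[p]$ with $F[\tilde p]$, we change the function first on $(0,\infty)$,
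using the first expression for $F$, and then on $(-\infty,0)$, using the
second. From~\eqref{eq:weight} and {\bf(H1)} we obtain
\begin{gather}
  |F[p]-F[\tilde p]|\le C\int\jp{s}^{-m}|p-\tilde p|\,ds,
  \label{eq:Flip}\\
  F[p]\ge F[\tilde p]\qquad\text{if }\ s\,(p(s)-\tilde p(s))\ge0
  \text{ for almost all }s.\label{eq:Fmon}
\end{gather}
In particular $F$ is bounded. The net mass which crosses the point $x$ to
the left up to time $t$ is
\begin{equation}\label{eq:Ft}
  F_t[p](x):=\int_{-\infty}^x(S_tp-p)\,ds=\sqrt t\,F[p_{x,\sqrt t}].
\end{equation}

\smallskip\noindent{\bf Step 2 (The diffusivity).}
For $\xi\in[0,1]$ and $\sigma\in\R$ consider the ramp
\[
  \ell_{\xi,\sigma}(s)=\min\{1,\max\{0,\xi+\sigma s\}\}.
\]
The number $F[\ell_{\xi,\sigma}]$ is continuous in $(\xi,\sigma)$ and odd
in $\sigma$. Since $m>2$, comparison with the constant $\xi$
in~\eqref{eq:Flip} and~\eqref{eq:Fmon} gives
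$0\le F[\ell_{\xi,\sigma}]\le C\sigma$ for $\sigma>0$. Define
\[
  \alpha(\xi):=\liminf_{\sigma\downarrow0}
  \frac{F[\ell_{\xi,\sigma}]}{\sigma}\in[0,C].
\]
We claim that the following holds for $p\in\mathcal R$ and $x\in\R$.
\begin{itemize}
\item[(a)] If $p$ is differentiable at $x$ and
$\lim_{\tau\downarrow0}F_\tau[p](x)/\tau$ exists, then this limit equals
$\alpha(p(x))\,p'(x)$.
\item[(b)] Let $\xi\in[0,1]$. If $(p(x+s)-\xi)/s$ tends to $+\infty$ or
to $-\infty$ as $s\to0$, and if $F_\tau[p](x)=O(\tau)$, then
$\alpha(\xi)=0$.
\end{itemize}
For (a), let $\xi=p(x)$ and $\sigma=p'(x)$. The function
$\tau^{-1/2}|p_{x,\sqrt\tau}-\ell_{\xi,\sigma\sqrt\tau}|$ tends to zero
pointwise, and is bounded by a constant times $|s|$. By~\eqref{eq:Flip}
and dominated convergence,
\[
  \frac{F_\tau[p](x)}{\tau}
  =\frac{F[\ell_{\xi,\sigma\sqrt\tau}]}{\sqrt\tau}+o(1).
\]
If $\sigma=0$, the limit is zero. If $\sigma\ne0$, the existence of the
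limit on the left shows that the lower limit defining $\alpha(\xi)$ is a
limit, and (a) follows.

For (b) we may assume, by reflection, that the quotient tends to
$+\infty$. Given $\sigma>0$, there is $\delta>0$ such that
$s\,(p(x+s)-\ell_{\xi,\sigma}(s))\ge0$ for $|s|<\delta$. Replace
$p_{x,\sqrt\tau}$ by $\ell_{\xi,\sigma\sqrt\tau}$ on
$\{|s|\ge\delta/\sqrt\tau\}$. By~\eqref{eq:Flip} this changes $F$ by
$O(\tau^{(m-1)/2})=o(\sqrt\tau)$, and~\eqref{eq:Fmon} applies to the new
function. Hence
\[
  \liminf_{\tau\downarrow0}\frac{F_\tau[p](x)}\tau\ge\sigma\alpha(\xi).
\]
As $\sigma$ is arbitrary, $\alpha(\xi)=0$.

\smallskip\noindent{\bf Step 3 (Regularity in time).}
Now let $p$ be as in the lemma. Since $|s|\jp{s}^{-m}\le1$,
differentiation in $\lambda$ gives
\[
  \int\jp{s}^{-m}|p_{x,\lambda}-p_{x,\lambda'}|\,ds
  \le\TV(p)\,|\log(\lambda/\lambda')|,
\]
first for smooth $p$ and then by mollification. By~\eqref{eq:Flip}
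and~\eqref{eq:Ft}, the function $t\mapsto F_t[p](x)$ is locally Lipschitz
on $(0,\infty)$, uniformly in $x$, and it tends to zero as $t\to0$.

Set $p_t=S_tp$. It has the end states $a,b$ and satisfies
$\TV(p_t)\le\TV(p)$. We take its right-continuous representative. The
semigroup law gives
\[
  F_\tau[p_t](x)=F_{t+\tau}[p](x)-F_t[p](x).
\]
Hence $F_\tau[p_t](x)=O(\tau)$ for every $t>0$ and every $x$. Moreover, by
Fubini's theorem and (a), for almost every $t$ we have
$\partial_tF_t[p](x)=\alpha(p_t(x))\,p_t'(x)$ for almost every $x$. Here
$p_t'$ is the pointwise derivative. The $L^1$ norm of this function of $x$
is at most $C\,\TV(p)$. Since $S_1p-p$ has integral zero and, by
Lemma~\ref{lem:basic}, a finite first moment, we conclude that
\begin{equation}\label{eq:fub}
  \int s\,(p-S_1p)\,ds=\int F_1[p](x)\,dx
  =\int_0^1\!\!\int\alpha(p_t)\,p_t'\,dx\,dt .
\end{equation}

\smallskip\noindent{\bf Step 4 (The singular part).}
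Fix $t>0$. Complete the graph of $p_t$ by vertical segments at the jumps.
Parametrize it by a Lipschitz curve $(X(\theta),P(\theta))$,
$\theta\in\R$, with $X'\ge0$ and $X'+|P'|=1$ almost everywhere.

Consider a point $\theta$ where $X'=0$ and $P'=1$, and put $x=X(\theta)$,
$\xi=P(\theta)$. If $X$ is constant on an interval to the right of
$\theta$, then $p_t(x+)>\xi$. Otherwise the points $(x+s,p_t(x+s))$
correspond to parameters which decrease to $\theta$ as $s\downarrow0$. In
both cases $(p_t(x+s)-\xi)/s\to+\infty$ as $s\downarrow0$. The same holds
as $s\uparrow0$. If $P'=-1$, the limit is $-\infty$. By (b), therefore,
$\alpha(P)=0$ almost everywhere on $\{X'=0\}$.

For almost every $x$ there is exactly one $\theta$ with $X(\theta)=x$, and
there $X'>0$ and $p_t'(x)=P'/X'$. Changing variables twice, we obtain
\[
  \int_a^b\alpha\,d\xi=\int_\R\alpha(P)P'\,d\theta
  =\int_{\{X'>0\}}\alpha(P)P'\,d\theta=\int_\R\alpha(p_t)\,p_t'\,dx .
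\]
Together with~\eqref{eq:fub}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:com}]
For $d=1$ the assertion follows from Lemma~\ref{lem:1d} with $a=b=0$, by
approximation and~\eqref{eq:weight}. So let $d\ge2$ and $T=S_1$. We denote
by $c_d$ the volume of the unit ball of $\R^{d-1}$.

\smallskip\noindent{\bf Step 1 (A density for the displacement).}
Fix $\beta\in(1,m-1)$, and measure the oscillation of $v\in\U$ by
\[
  N(v):=\inf_{c\in[0,1]}\int\jp{x}^{-d-\beta}|v(x)-c|\,dx .
\]
For a unit vector $e$, let $E_ev$ be the function which equals $v$ on
$\{x\cdot e>0\}$ and is symmetric about the hyperplane $e^\perp$. Let
$Z_e$ be the half cylinder $\{x\cdot e>0,\ |x-(x\cdot e)e|<1\}$. Define
\[
  J_e[v]:=\frac1{c_d}\int_{Z_e}(Tv-TE_ev)\,dx,\qquad
  J[v]:=d\int_{|e|=1}J_e[v]\,e\,de ,
\]
where $de$ is the uniform probability measure on the sphere.

The functions $v$ and $E_ev$ differ only on $\{x\cdot e<0\}$. Hence, for
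$L\ge0$, \eqref{eq:weight} gives
\begin{align*}
  \int_{Z_e\cap\{x\cdot e>L\}}|Tv-TE_ev|\,dx
  &\le C\int(L+\jp{y})^{1-d-m}\,|v-E_ev|\,dy\\
  &\le C(1+L)^{1+\beta-m}N(v).
\end{align*}
On the remaining bounded part of $Z_e$ we can use {\bf(H4)}. It follows
that for every $\eta>0$ there is $C_\eta$ such that
\begin{gather}
  |J[v]|\le CN(v),\label{eq:J1}\\
  |J[v]-J[\tilde v]|\le C_\eta\int\omega\,|v-\tilde v|\,dx
  +\eta\,\big(N(v)+N(\tilde v)\big).\label{eq:J2}
\end{gather}
In particular $J$ is bounded and continuous on $\U$, and it vanishes on
constants. By isotropy, $J[v\circ O]=O^TJ[v]$.

We claim that
\begin{equation}\label{eq:dens}
  \int x\,(Tu-u)\,dx=\int J[u_{y,1}]\,dy
  \qquad\text{if }\int\jp{x}\,u\,dx<\infty .
\end{equation}
The right side converges absolutely by~\eqref{eq:J1}. Let $u^s$ be the
function which equals $u$ on $H_s=\{x\cdot e>s\}$ and is symmetric about
$\partial H_s$. Then $Tu^s$ is symmetric too, so {\bf(H2)} gives
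$\int_{H_s}Tu^s=\int_{H_s}u$. Therefore
\[
  \int_{\partial H_s}J_e[u_{y,1}]\,dy=\int_{H_s}(Tu-Tu^s)\,dx
  =\int_{H_s}(Tu-u)\,dx .
\]
Integration in $s$ yields
$\int J_e[u_{y,1}]\,dy=\int(x\cdot e)(Tu-u)\,dx$. Multiplying by $d\,e$
and averaging over the sphere, we get~\eqref{eq:dens}.

\smallskip\noindent{\bf Step 2 (Planar profiles with compact support).}
Fix a unit vector $\nu$. For $p\colon\R\to[0,1]$ of finite variation, set
\[
  j_\ve[p](s):=\ve^{-1}J\big[(p_{s,\ve})^\nu\big].
\]
Choosing $c=p(s)$ in the definition of $N$ and using $\beta>1$, we see
that
\begin{equation}\label{eq:jbound}
  \int|j_\ve[p]|\,ds\le\frac C\ve\int N\big((p_{s,\ve})^\nu\big)\,ds
  \le C\,\TV(p).
\end{equation}
We show that
\begin{equation}\label{eq:null}
  \int j_\ve[p]\,ds=0\qquad\text{if $p$ has compact support.}
\end{equation}
By scaling we may take $\ve=1$. Let $x'$ be the component of $x$
orthogonal to $\nu$. Apply~\eqref{eq:dens} to
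$u^R=p^\nu\one_{\{|x'|<R\}}$, and divide by $c_dR^{d-1}$.

On the left, the component orthogonal to $\nu$ vanishes by symmetry.
By~\eqref{eq:cut}, the component along $\nu$ tends to
$\int s\,(T^\nu p-p)\,ds$, which is zero by Lemma~\ref{lem:1d}.

On the right we substitute $y=s\nu+R\zeta$ with $\zeta\in\nu^\perp$. By
the continuity of $J$, the integrand tends almost everywhere to
$j_1[p](s)\one_{\{|\zeta|<1\}}$. By~\eqref{eq:J1} it is dominated by
\[
  C\int\jp{x}^{-d-\beta}p(s+x\cdot\nu)\,\one_{\{|\zeta+x'/R|<1\}}\,dx ,
\]
and these majorants converge in $L^1(ds\,d\zeta)$. So the right side tends
to $\int j_1[p]\,ds$, which proves~\eqref{eq:null}.

\smallskip\noindent{\bf Step 3 (General planar profiles).}
By isotropy there is a real function $\kappa$, independent of $\nu$, with
$\kappa(0)=0$ and
\[
  \int j_1[r_{0,c}]\,ds=\kappa(c)\,\nu,\qquad
  \int j_1[r_{c,0}]\,ds=-\kappa(c)\,\nu .
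\]
Let $p$ have finite variation and be continuous at the end points of
$I=(s_0,s_1)$. Consider
\[
  g_\ve:=j_\ve[p\one_I]-\one_I\,j_\ve[p].
\]
We apply~\eqref{eq:J2}, comparing $p\one_I$ with $p$ at points of $I$ and
with $0$ at all other points. In view of~\eqref{eq:jbound}, the integral
of $|g_\ve|$ over the points at distance more than $L\ve$ from
$\{s_0,s_1\}$ is at most
\[
  C_\eta L^{1-m}+C\eta\,(1+\TV(p)).
\]
By the continuity of $J$, the integral of $g_\ve$ over the remaining
points converges, as $\ve\to0$, to
\[
  \int_{-L}^L\big(j_1[r_{0,p(s_0)}]+j_1[r_{p(s_1),0}]\big)\,ds .
\]
We let $\ve\to0$, $L\to\infty$ and $\eta\to0$, in this order.
Using~\eqref{eq:null} for $p\one_I$, we find
\begin{equation}\label{eq:planar}
  \lim_{\ve\to0}\int_Ij_\ve[p]\,ds
  =\big(\kappa(p(s_1))-\kappa(p(s_0))\big)\,\nu .
\end{equation}
The choice $p=r_{a,b}$ and~\eqref{eq:jbound} show that $\kappa$ is
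Lipschitz. Then~\eqref{eq:jbound} and~\eqref{eq:planar} imply that
$j_\ve[p]\,ds$ converges weakly${}^*$ to the measure $\nu\,D(\kappa(p))$.

\smallskip\noindent{\bf Step 4 (Functions of bounded variation).}
Let $u\in\U\cap L^1$ have finite variation, and set
$\mu_\ve=\ve^{-1}J[u_{y,\ve}]\,dy$. We prove that
\begin{equation}\label{eq:mu}
  |\mu_\ve|(\R^d)\le C\,\TV(u),\qquad \lim_{\ve\to0}\mu_\ve(\R^d)=0 .
\end{equation}
We use standard facts on $BV$ functions, see~\cite[Chapter~3]{AFP}. If
$\psi\ge0$ is bounded and continuous and $h,h'\in\R^d$, then
\begin{equation}\label{eq:bv}
  \limsup_{\ve\to0}\frac1\ve\int\psi(y)\,|u(y+\ve h)-u(y+\ve h')|\,dy
  \le\int\psi\,d\big|(h-h')\cdot Du\big| ,
\end{equation}
and the quotients on the left are at most
$\|\psi\|_\infty|h-h'|\,\TV(u)$. Take $c=u(y)$ in the definition of $N$.
Then~\eqref{eq:J1} and~\eqref{eq:bv} give the bound in~\eqref{eq:mu}. They
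also show that $\mu_\ve$ is tight as $\ve\to0$, and that every
weak${}^*$ limit point $\mu$ satisfies $|\mu|\le C|Du|$. It suffices to
prove that $\mu=D(\kappa(u))$, because this measure has total mass zero.

For a unit vector $\nu$, compare $u_{y,\ve}$ with the planar function
\[
  \tilde u_{y,\ve}(x):=u\big(y+\ve(x\cdot\nu)\nu\big).
\]
The restrictions of $u$ to almost all lines parallel to $\nu$ have finite
variation, and these variations are integrable over $\nu^\perp$. By
Step~3, \eqref{eq:jbound} and dominated convergence, the measures
$\ve^{-1}J[\tilde u_{y,\ve}]\,dy$ converge weakly${}^*$ to
$\nu\,(\nu\cdot D(\kappa(u)))$. Now apply~\eqref{eq:J2} to $u_{y,\ve}$ and
$\tilde u_{y,\ve}$, and use~\eqref{eq:bv} for each term on its right side.
We obtain the inequality of measures
\begin{equation}\label{eq:meas}
  \big|\mu-\nu\,(\nu\cdot D(\kappa(u)))\big|
  \le C_\eta\big|Du-\nu\,(\nu\cdot Du)\big|+C\eta\,|Du| .
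\end{equation}

Write $Du=n\,|Du|$, $\mu=g\,|Du|$ and $D(\kappa(u))=k\,|Du|$, where
$|n|=1$. Since $\kappa$ is Lipschitz, we have
$|\nu\cdot D(\kappa(u))|\le C|\nu\cdot Du|$. Hence, at $|Du|$-almost every
point,
\[
  |\nu\cdot k|\le C|\nu\cdot n|,\qquad
  |g-\nu(\nu\cdot k)|\le C_\eta|n-\nu(\nu\cdot n)|+C\eta
\]
for all rational $\eta>0$ and all $\nu$ in a countable dense set. By
continuity these inequalities hold for all $\nu$. The first shows that $k$
is parallel to $n$. The second, with $\nu=n$ and $\eta\to0$, then gives
$g=k$. This proves~\eqref{eq:mu}.

\smallskip\noindent{\bf Step 5 (Conclusion).}
Let $u\in\U$ have compact support and finite variation. Each $v=S_tu$ has
a finite first moment and satisfies $\TV(v)\le\TV(u)$. With
$\ve=\sqrt\tau$, the rescaled form of~\eqref{eq:dens} is
\[
  \int x\,(S_{t+\tau}u-S_tu)\,dx=\tau\int\ve^{-1}J[v_{y,\ve}]\,dy .
\]
By~\eqref{eq:mu}, the function $t\mapsto\int x\,S_tu\,dx$ is Lipschitz and
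has right derivative zero everywhere. So it is constant. The assumption of
finite variation is removed by mollification and~\eqref{eq:weight}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:gap}}
Let $T=S_1$, and note that $m>2$. By~\eqref{eq:flux}
and~\eqref{eq:noflux}, $M_1[c]=f(c)=0$ for every constant $c$. For
$R\ge1$, \eqref{eq:w} and~\eqref{eq:weight} give
\[
  |M_1[v]|\le CR^{1-m}+R\int_{B_R}|w[v]-w[c]|\,dx
  \le CR^{d+1-m}+CR\int_{B_{3R}}|v-c|\,dx .
\]
We use this in~\eqref{eq:exp}, with $v=u_{y,\ve}$, $c=u(y)$ and
$R=\ve^{-1/(m+1)}$. For small $\ve$ we obtain
\begin{align*}
  \Big|\int\phi\,(T_\ve u-u)\,dx\Big|
  &\le C_\phi\,\ve\big(R^{d+1-m}+\ve R^{d+2}\,\TV(u)+\ve\big)\\
  &\le C_\phi\,(1+\TV(u))\,\ve^{\gamma},
  \qquad \gamma:=2-\frac{d+2}{m+1}>z .
\end{align*}
Divide $[0,t]$ into $n$ equal parts. Since the variation does not
increase, we get
$|\int\phi\,(S_tu-u)\,dx|\le Cn\,(t/n)^{\gamma/z}$, which tends to zero.
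Hence $S_tu=u$ when $u$ has finite variation, and by continuity for all
$u\in\U$.\qed

\section{Explicit identification examples}

\begin{example}
Let $T_1,T_2$ be admissible of order $m>1$, with fluxes $f_1,f_2$. Since
$\omega*\omega\le C\omega$, the composition $T_2T_1$ is admissible too.
By~\eqref{eq:flux} and Lemma~\ref{lem:basic}, its flux is $f_1+f_2$. As an
application, for $\theta\in[0,1]$ and $h\in\R^d$ consider
\[
  Tu(x)=\min\{u(x-h),\theta\}+\max\{u(x)-\theta,0\},
\]
a simple relative of the transport-collapse operator
of~\cite{Brenier}. Formula~\eqref{eq:flux} gives
$f(c)=\min\{c,\theta\}\,h$. Every continuous piecewise affine flux with
$f(0)=0$ is a finite sum of such functions. By Theorem~\ref{thm:limit},
its entropy semigroup is the scaling limit of the corresponding
composition, taken in any order.
\end{example}

\begin{example}
Suppose that a semigroup as in Theorem~\ref{thm:par} has one more
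symmetry: for some $\gamma\ge1$,
\[
  S_t(\theta u)=\theta\,S_{\theta^{\gamma-1}t}\,u,\qquad 0<\theta\le1 .
\]
Then~\eqref{eq:Phi} gives $\Phi(\theta)=\theta^\gamma\Phi(1)$, if we
normalize $\Phi(0)=0$. Thus, up to a constant factor, the porous medium
equation $\partial_tu=\Delta u^\gamma$ is determined by {\bf(H1)}--{\bf(H4)}
and its symmetries. For $\gamma=1$ we obtain the heat equation, so a
homogeneous semigroup of this class is automatically linear. In the
setting of Theorem~\ref{thm:hyp}, the same symmetry gives
$f(\theta)=\theta^\gamma f(1)$, which for $\gamma=2$ is Burgers' equation.
\end{example}

\section{Conclusions}

Among order preserving, conservative and translation invariant semigroups
which satisfy the decay condition {\bf(H4)}, hyperbolic scaling forces a
scalar conservation law together with its entropy condition. Diffusive
scaling and isotropy force Fick's law, with a diffusivity which depends on
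the density alone. Both statements hold in every dimension and have exact
converses, and in both the coefficient is given by planar Riemann data at
a single time.

Some cases are not covered. For exponent $2$ without isotropy, one expects
currents which are homogeneous of degree one in $\nabla u$ but not linear,
and then the center of mass need not be conserved. For exponents $z>2$,
the natural isotropic candidates are the equations
$\partial_tu=\Div(|\nabla\Phi(u)|^{z-2}\nabla\Phi(u))$. Finally, {\bf(H4)}
is a Lipschitz condition, and it would have to be weakened in order to
include fast diffusion or fluxes which are only continuous.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}

We first prove the elementary properties of admissible maps, and then
state the well-posedness results which we have used.

\begin{lemma}\label{lem:basic}
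Let $T$ be admissible of order $m>1$.
\begin{itemize}
\item[(i)] $T$ is continuous on $\U$. For every measurable $g\ge0$, with
$g^*(x)=\sup_{B_1(x)}g$,
\begin{equation}\label{eq:weight}
  \int g\,|Tu-Tv|\,dx\le C\iint g^*(x)\,\omega(x-y)\,|u-v|(y)\,dy\,dx .
\end{equation}
\item[(ii)] If $u-v\in L^1$, then $\int(Tu-Tv)=\int(u-v)$ and
$\|Tu-Tv\|_{L^1}\le\|u-v\|_{L^1}$. In particular $\TV(Tu)\le\TV(u)$.
\item[(iii)] $Tc=c$ for every constant $c$, and each $T^\nu$ is admissible
of order $m$ on $\R$. If $d\ge2$, $p$ has compact support and
$\chi_R=\one_{\{|x-(x\cdot\nu)\nu|<R\}}$, then
\begin{equation}\label{eq:cut}
  \int\jp{x\cdot\nu}\,\big|T(\chi_Rp^\nu)-\chi_RT(p^\nu)\big|\,dx
  =o(R^{d-1})\qquad\text{as }R\to\infty .
\end{equation}
\item[(iv)] For all $s\in\R$,
\begin{equation}\label{eq:tail}
  \int_{s-1}^{s+1}|T^\nu r_{a,b}-r_{a,b}|\le C\,|a-b|\,\jp{s}^{-m}.
\end{equation}
\end{itemize}
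\end{lemma}

\begin{proof}
(i) By {\bf(H3)} and {\bf(H4)},
$\int_{B_1(x)}|Tu-Tv|\le C(\omega*|u-v|)(x)$. This gives the continuity.
Multiplying by $g^*(x)$ and integrating, we get~\eqref{eq:weight}.

(ii) The functions $T(u\one_{B_R})-T(v\one_{B_R})$ converge to $Tu-Tv$ in
$L^1_\loc$, and they are tight by~\eqref{eq:weight}. So {\bf(H2)} gives
the first identity. As in~\cite{CT}, contraction follows from
$|Tu-Tv|\le T(u\vee v)-T(u\wedge v)$. Applied to translates, it gives the
bound on the variation.

(iii) Note that $T0=0$ by {\bf(H2)}. We use~\eqref{eq:weight} to compare
$\chi_Rp^\nu$ with $p^\nu$ where $\chi_R=1$, and with $0$ where
$\chi_R=0$. The left side of~\eqref{eq:cut} is then at most
\[
  C_pR^{d-1}\int\jp{h}\,\omega(h)\min\{1,\jp{h}/R\}\,dh=o(R^{d-1}).
\]
Together with {\bf(H2)} for $T$, this gives {\bf(H2)} for $T^\nu$ on
compactly supported profiles. Property {\bf(H4)} for $T^\nu$ follows by
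integrating $\omega$ over hyperplanes, and it extends {\bf(H2)} to all
integrable profiles. Properties {\bf(H1)} and {\bf(H3)} are inherited.
Finally, $Tc$ is constant by {\bf(H3)}. The same comparison gives
$\|T(c\one_{B_R})-\one_{B_R}Tc\|_{L^1}=o(R^d)$, so $Tc=c$ by {\bf(H2)}.

(iv) For $|s|\ge1$, apply {\bf(H4)} to $r_{a,b}$ and the constant
$r_{a,b}(s)$. For $|s|<1$, use that $T^\nu r_{a,b}$ lies between $a$
and $b$.
\end{proof}

An entropy solution of~\eqref{eq:cl} is a function
$u\in C([0,\infty);\U)$ such that
\[
  \partial_t|u-c|+\Div\big(f(u\vee c)-f(u\wedge c)\big)\le0
\]
in the sense of distributions, for all $c\in[0,1]$.

\begin{theorem}[{\cite{Kr}, see also~\cite{CM}}]\label{thm:Kr}
Let $f$ have Lipschitz constant $L$. Every $u_o\in\U$ is the initial datum
of exactly one entropy solution. The solution operators preserve order and
the mass of integrable data, and any two entropy solutions satisfy
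\[
  \int_{B_R}|u(t)-v(t)|\,dx\le\int_{B_{R+Lt}}|u(0)-v(0)|\,dx .
\]
\end{theorem}

\begin{theorem}[{\cite{BC1,BrC}}]\label{thm:BC}
Let $\Phi$ be nondecreasing and Lipschitz. Every $u_o\in\U\cap L^1$ is the
initial datum of exactly one distributional solution
$u\in C([0,\infty);L^1)$ of~\eqref{eq:fe} with values in $[0,1]$. The
solution operators preserve order and mass.
\end{theorem}

It remains to verify the converse part of Theorem~\ref{thm:par}. The
function $\psi(x)=\exp(-\sqrt{1+|x|^2})$ satisfies
$|\Delta\psi|\le C\psi$. For ordered solutions $u\ge v$ of~\eqref{eq:fe},
\[
  \frac{d}{dt}\int\psi\,(u-v)\,dx
  =\int\big(\Phi(u)-\Phi(v)\big)\Delta\psi\,dx\le C\int\psi\,(u-v)\,dx .
\]
For general integrable data we apply this to $u_o\vee v_o$ and
$u_o\wedge v_o$, and obtain
\[
  \int\psi\,|u(t)-v(t)|\,dx\le e^{Ct}\int\psi\,|u_o-v_o|\,dx .
\]
Hence the solution operators have a unique continuous extension to $\U$.
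This extension is what we call the semigroup of~\eqref{eq:fe}. It
satisfies {\bf(H1)}, {\bf(H2)}, and {\bf(H4)} for every $m$. The semigroup
law, {\bf(H3)}, isotropy and scale invariance follow from the uniqueness
in Theorem~\ref{thm:BC}.

\end{document}
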